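\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}

\title{The index of an intersection of finite index subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal bound for the index of an intersection of finite index
subalgebras, in terms of their indices and the algebra generated by their
conditional expectations. We also prove that finite dimensionality of this
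algebra forces finite index in every unital C$^*$-algebra, with no invariant
state, and we give a necessary and sufficient condition for von Neumann
algebras with arbitrary centre.
\end{abstract}

\section{Introduction}

Subfactors of finite index behave in many ways like subgroups of finite
index, but the analogy fails for intersections. Two subgroups of indices $p$
and $q$ meet in a subgroup of index at most $pq$. Two subfactors of index $2$
can meet in a subfactor of arbitrarily large or infinite index, as one sees
from the fixed points of two reflections in an outer action of a dihedral
group. The missing information is the relative position of the subfactors,
which Sano and Watatani \cite{SW} measured by angles.

Let $E_i:M\to P_i$, $i=1,\dots,n$, be conditional expectations of finite
index. Let $N=\bigcap_iP_i$, and let $\E$ be the unital algebra generated by
the $E_i$. Jones and Xu \cite{JX} proved that $N\subset M$ has finite index
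exactly when $\dim\E<\infty$, in two situations. In the first, $M$ is a finite
direct sum of finite factors and the $E_i$ preserve a trace. In the second,
$M$ is a factor with separable predual, the expectations preserve a faithful
normal state, and the Jones projection of $N$ is the infimum of those of the
$P_i$. Carpi \cite{Ca} showed that the last assumption is automatic. For
II$_1$ factors of index at most $L$, Cor.~3.2 of \cite{JX} gives
$[M:N]\le L^\ell\dim\E$ when $\E$ is spanned by words of length at most
$\ell$, and a quarter of this is announced there for $n=2$. Intersections have
since been computed for particular families, such as spin models (see
\cite{BGK} and its references), but we know of no better general estimate.
Two questions remain.

\medskip
$\mathcal Q_1$: {\it How large can the index of the intersection be?}

\smallskip
$\mathcal Q_2$: {\it Does finiteness of the index depend on the assumptions
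about the centre, the predual and the invariant state?}
\medskip

A commutative example suggests the answer to $\mathcal Q_1$. Take a finite
connected bipartite graph with valencies $p$ and $q$. Let $M$ be the functions
on its edges, and let $P_1,P_2$ be the functions of one endpoint or the other.
Then $N=\C$, and its index is the number of edges. The number of angles
controls the diameter, and each step away from a given edge offers only $p-1$
or $q-1$ new edges. This count is the Moore bound of graph theory, which is
attained by generalized polygons (see \cite{CKN,La} for spectral versions).

We prove that the same count is valid in any unital C$^*$-algebra. Suppose
that the $E_i$ preserve a faithful state, and let $E_N$ be the expectation
onto $N$ which preserves it. If all $\Ind E_i\le L$, where $L\ge2$, and
$\dim\E\le 2m$, then
\begin{equation}\label{b1}
\Ind E_N\le L\sum_{j=0}^{m-1}(L-1)^j ,
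\end{equation}
whatever the number of subalgebras. For two subalgebras of indices $p$ and $q$
with at most $k$ angles other than $0$ and $\pi/2$,
\begin{equation}\label{b2}
\Ind E_N\le pq\sum_{j=0}^{k}\big((p-1)(q-1)\big)^j .
\end{equation}
Both bounds are attained, for all $m$ and $k$ and all real $L,p,q\ge2$, already
in the first of the two situations of \cite{JX}. They come from a single
inequality, a sum over a set $\W$ of words which we call essential.

The answer to $\mathcal Q_2$ is no. If $\dim\E<\infty$, then $N\subset M$ has
finite index for every unital C$^*$-algebra $M$, with no relation assumed among
the $E_i$. The converse is false when the centre is large. For an arbitrary von
Neumann algebra we show that finiteness of $\W$ is necessary and sufficient.

Two points are left open. If all four algebras in (\ref{b2}) are required to
be II$_1$ factors, we have equality in infinite families for $k\le3$, and we
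prove that the order of growth $(pq)^{k+1}$ is correct for every $k$. We do not
know whether equality can hold for factors when $k\ge4$ and $p,q>2$. Also,
when the expectations are unrelated we obtain the constant in (\ref{b1}) for
factors, but only finiteness in general.

The idea of estimating the index one word at a time is due to \cite{JX}, where
it is applied to bimodules. We apply it to supports of projections, and count
only what each word adds to the earlier ones. The reduction from a
C$^*$-algebra to the atomic part of its bidual follows Frank and Kirchberg
\cite{FK}.

In \S2 we introduce essential words and count them. In \S3 we prove the bound
for traces (Th.~\ref{tracial}) and give the examples which show that it is
optimal (Th.~\ref{optimal} and Th.~\ref{factors}). In \S4 we prove the general
result, Th.~\ref{main}, from two lemmas: Lemma \ref{resolvent} removes the
invariant state, and Lemma \ref{extremal} reduces the bound to the tracial
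case. Applications to minimal indices, automorphisms and conformal nets are
in \S4.3.

\section{Preliminaries}

Algebras are unital and subalgebras contain the unit. For linear maps $S,S'$
on a C$^*$-algebra we write $S\le S'$ if $S'-S$ is positive. This relation
is preserved by composition with a positive map on either side. We use the
index of Pimsner and Popa \cite{PP,P}.

\begin{definition}
The index of a conditional expectation $E$ is
$\Ind E=\inf\{K>0:\id\le KE\}$. An inclusion has finite index if it admits a
conditional expectation of finite index.
\end{definition}

An expectation of finite index is faithful. The trace preserving expectation
onto a subfactor $N$ of a II$_1$ factor $M$ has index $[M:N]$, by \cite{PP}.

Throughout, $E_i:M\to P_i$, $i=1,\dots,n$, are conditional expectations of
finite index on a C$^*$-algebra $M$, and $N,\E$ are as in the introduction.
We put
\[
T=\frac1n\sum_iE_i,\qquad s_i=\Ind E_i-1,\qquad K=\max_i\Ind E_i .
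\]
For a word $w=i_1\cdots i_l$ in the letters $1,\dots,n$, let $|w|=l$,
$E_w=E_{i_1}\cdots E_{i_l}$ and $s_w=s_{i_1}\cdots s_{i_l}$. The empty word has
$E_\emptyset=\id$ and $s_\emptyset=1$. As in the theory of Gr\"obner bases, we
order words first by length and then lexicographically. Every word has
finitely many predecessors, and $v<w$ implies $avb<awb$ for all words $a,b$.

\begin{definition}
A word $w$ is essential if there is no constant $C$ such that
$E_w\le C\sum_{v<w}E_v$. The set of essential words is denoted by $\W$.
\end{definition}

\begin{lemma}\label{words}
(1) $\W$ depends only on $P_1,\dots,P_n$, and not on the choice of
expectations of finite index.\par
(2) Every segment of an essential word is essential, and $ii$ is not
essential.\par
(3) If $E_w$ is a linear combination of the $E_v$ with $v<w$, then
$w\notin\W$. In particular $|\W|\le\dim\E$.\par
(4) $\W$ is finite if and only if $T^{d+1}\le CT^d$ for some $d$ and $C$.
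This holds if $T$ is annihilated by a nonzero polynomial.
\end{lemma}

\begin{proof}
(1) Let $E_i'$ be another choice, with $\id\le K'E_i'$. Applying $E_i$ gives
$E_i\le K'E_i'$, so $E_w\le K'^{|w|}E_w'$. The roles of the two choices can be
exchanged.

(2) An inequality $E_v\le C\sum_{u<v}E_u$ gives
$E_{avb}\le C\sum_{u<v}E_{aub}$. Also $E_{ii}=E_i$.

(3) If $E_w=\sum_{v<w}a_vE_v$ and $x\ge0$, then taking self-adjoint parts gives
$E_w(x)\le\sum_{v<w}|a_v|E_v(x)$. So the $E_w$ with $w\in\W$ are linearly
independent.

(4) We have $T^l=n^{-l}\sum_{|w|=l}E_w$. Since $\id\le KT$, we also have
$T^j\le K^{d-j}T^d$ for $j\le d$. If $T^{d+1}\le CT^d$, then no word of length
$d+1$ is essential, and by (2) no longer word is. Conversely, suppose that no
word of length $d+1$ is essential. By induction along the order, each $E_w$
with $|w|\le d+1$ is dominated by a multiple of $T^d$, and hence so is
$T^{d+1}$. For the last assertion, write $T^{d+1}=\sum_{j\le d}a_jT^j$ and
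argue as in (3).
\end{proof}

Suppose that $n=2$ and that $E_1,E_2$ preserve a faithful state $\varphi$.
They extend to orthogonal projections $e_1,e_2$ on $L^2(M,\varphi)$, and $\E$
is isomorphic to the unital algebra generated by these. We say that the pair
{\it has $k$ angles} if the spectrum of $e_1e_2e_1$ has exactly $k$ points in
$(0,1)$. By the structure theorem for two projections \cite{Ha}, we then have
$\E\cong M_2(\C)^{\oplus k}\oplus\C^c$ with $1\le c\le4$. Thus
\begin{equation}\label{halmos}
4k<\dim\E\le4k+4 .
\end{equation}

\begin{lemma}\label{count}
(1) If $|\W|\le2m$ and all $s_i\le s$, where $s\ge1$, then
\[
\sum_{w\in\W}s_w\le(1+s)\sum_{j=0}^{m-1}s^j .
\]
(2) If $n=2$ and $|\W|\le4k+4$, then
\[
\sum_{w\in\W}s_w\le(1+s_1)(1+s_2)\sum_{j=0}^k(s_1s_2)^j .
\]
\end{lemma}

\begin{proof}
Let $w\in\W$ have length at least $2$. Deleting its first or its last letter
gives two essential words, which are distinct because $w$ is not constant. So
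an essential word of length $l\ge1$ is preceded in $\W$ by the empty word and
by at least two words of each length $1,\dots,l-1$. If we list $\W$ as
$w_0<w_1<\cdots$, it follows that $|w_j|\le\lceil j/2\rceil$.

In (1) the sum is therefore at most $1+2s+\dots+2s^{m-1}+s^m$, as claimed. In
(2) the essential words are alternating. They have length at most $2k+2$, and
at most one has that length. So the sum is at most
\[
1+(s_1+s_2)\sum_{j=0}^k(s_1s_2)^j+2\sum_{j=1}^k(s_1s_2)^j+(s_1s_2)^{k+1},
\]
which is the stated product.
\end{proof}

Finally, let $E$ be a faithful conditional expectation of a von Neumann algebra
onto a von Neumann subalgebra $P$. For a projection $f$, let $[f]_P$ be the
smallest projection of $P$ which majorizes $f$. The map $f\mapsto[f]_P$
preserves suprema. For $x\ge0$ and a projection $g\in P$, we have $gE(x)g=0$ if
and only if $gxg=0$. Hence
\begin{equation}\label{support}
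\supp E(x)=[\supp x]_P .
\end{equation}
We abbreviate $[f]_{P_i}$ to $[f]_i$.

\section{Tracial von Neumann algebra case}

In this section $M$ is a von Neumann algebra with a faithful normal tracial
state $\tau$ and arbitrary centre. The $P_i$ are von Neumann subalgebras, and
$E_i,E_N$ are the trace preserving expectations.

\begin{theorem}\label{tracial}
$\displaystyle \Ind E_N\le\sum_{w\in\W}s_w$.
\end{theorem}

The following lemma contains the counting argument. It will be used again
in \S4.

\begin{lemma}\label{hull}
Every projection $f\in M$ is majorized by a projection $h\in N$ such that
$\tau(h)\le\tau(f)\sum_{w\in\W}s_w$.
\end{lemma}

\begin{proof}
We first show that every projection $g$ satisfies
\begin{equation}\label{onestep}
\tau([g]_i)\le(1+s_i)\tau(g).
\end{equation}
Put $y=E_i(g)$ and $x=(y+\e)^{-1/2}g(y+\e)^{-1/2}$, where $\e>0$. Then
$E_i(x)=y(y+\e)^{-1}\le1$, so $x\le1+s_i$. The support of $x$ is equivalent to
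$g$. Hence $\tau(y(y+\e)^{-1})=\tau(x)\le(1+s_i)\tau(g)$. Letting $\e\to0$ and
using (\ref{support}) gives (\ref{onestep}).

Now define
\[
g_w=\supp E_w(f),\qquad h_w=\bigvee_{v<w}g_v,\qquad f_w=(g_w\vee h_w)-h_w .
\]
By (\ref{support}), $g_{iw}=[g_w]_i$. The projections $f_w$ are mutually
orthogonal, and their sum is $h=\bigvee_wg_w\ge f$. Since
$[h]_i=\bigvee_wg_{iw}\le h$ for every $i$, we have $h\in N$. If $w$ is not
essential, then $g_w\le h_w$ and $f_w=0$. As $f_\emptyset=f$, it only remains
to prove that
\begin{equation}\label{newpart}
\tau(f_{iv})\le s_i\,\tau(f_v)
\end{equation}
for every letter $i$ and word $v$.

From $g_v\le h_v\vee f_v$ we get $g_{iv}\le[h_v]_i\vee[f_v]_i$. Here
$[h_v]_i=\bigvee_{u<v}g_{iu}\le h_{iv}$. Moreover $f_v\le h_{iv}$, because
$v<iv$. Therefore
\[
g_{iv}\vee h_{iv}\le h_{iv}\vee\big([f_v]_i-f_v\big).
\]
Taking traces gives $\tau(f_{iv})\le\tau([f_v]_i)-\tau(f_v)$, and
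(\ref{newpart}) follows from (\ref{onestep}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tracial}]
We may assume that $C=\sum_{w\in\W}s_w$ is finite. Let $x\ge0$ and
$0<t<\|x\|$. Let $f$ be the spectral projection of $x$ for $(t,\infty)$, and
choose $h$ by Lemma \ref{hull}. Since $E_N(f)$ is supported by $h$,
\[
\tau(f)=\tau(E_N(f))\le\|E_N(f)\|\,\tau(h)\le C\,\|E_N(f)\|\,\tau(f).
\]
Thus $\|E_N(x)\|\ge t\|E_N(f)\|\ge t/C$, and so $\|x\|\le C\|E_N(x)\|$ for all
$x\ge0$. Apply this to $axa$ with $a=(E_N(x)+\e)^{-1/2}$. We obtain
$axa\le C$, that is, $x\le C(E_N(x)+\e)$ for every $\e>0$.
\end{proof}

\begin{corollary}\label{explicit}
The inequalities (\ref{b1}) and (\ref{b2}) hold for trace preserving
expectations.
\end{corollary}

\begin{proof}
Combine Th.~\ref{tracial} with Lemma \ref{words}(3), (\ref{halmos}) and Lemma
\ref{count}.
\end{proof}

If $\E$ is spanned by words of length at most $\ell$, no longer word is
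essential. So for $L\ge2$, Th.~\ref{tracial} also gives
$\Ind E_N\le(L-1)^\ell\dim\E$, which contains Cor.~3.2 of \cite{JX}.

We turn to examples. Let $\Gamma$ be a finite Coxeter group with generators
$r_1,\dots,r_n$. Let $s_i\ge1$ be real numbers such that $s_i=s_j$ whenever
$r_i$ and $r_j$ are conjugate. For $\gamma\in\Gamma$, put $s_\gamma=s_w$, where
$w$ is any reduced word for $\gamma$. We write $\gamma r_i>\gamma$ if
$\gamma r_i$ is longer than $\gamma$. The Iwahori--Hecke algebra \cite{GP} has
a basis $\{t_\gamma\}$ with
\[
t_\gamma t_{r_i}=t_{\gamma r_i}\quad\text{if }\gamma r_i>\gamma,\qquad
t_\gamma t_{r_i}=(s_i-1)t_\gamma+s_it_{\gamma r_i}\quad\text{otherwise.}
\]

\begin{theorem}\label{optimal}
Give $M=\C^\Gamma$ the trace with weights proportional to $s_\gamma$, and let
$P_i=\{x:x(\gamma r_i)=x(\gamma)\text{ for all }\gamma\}$. Then
$\Ind E_i=1+s_i$, $\dim\E=|\Gamma|$, and
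\[
\Ind E_N=\sum_{\gamma\in\Gamma}s_\gamma=\sum_{w\in\W}s_w .
\]
The same holds after tensoring with a II$_1$ factor. In particular
(\ref{b1}) and (\ref{b2}) are attained for all $m\ge1$, all $k\ge0$ and all real
$L,p,q\ge2$.
\end{theorem}

\begin{proof}
The index of an expectation on $\C^\Gamma$ is the reciprocal of the smallest
conditional probability of a point, and tensoring does not change it. Since
$N=\C$, this gives $\Ind E_i=1+s_i$ and $\Ind E_N=\sum_\gamma s_\gamma$.

Put $U_i=(1+s_i)E_i-\id$. Then $(U_ix)(\gamma)$ equals $s_ix(\gamma r_i)$ if
$\gamma r_i>\gamma$, and $(s_i-1)x(\gamma)+x(\gamma r_i)$ otherwise. If we
identify $x$ with $\sum_\gamma x(\gamma)t_\gamma$, this says that $U_i$ is right
multiplication by $t_{r_i}$. Hence $\dim\E=|\Gamma|$. Each product $U_w$ is a
nonzero multiple of $E_w$ modulo shorter words. By the Hecke relations, $U_w$
is a combination of earlier products unless $w$ is the first reduced word for
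an element of $\Gamma$. So Lemma \ref{words}(3) gives
$\sum_{w\in\W}s_w\le\sum_\gamma s_\gamma$, and Th.~\ref{tracial} gives the
reverse inequality.

For (\ref{b1}), take $\Gamma$ dihedral of order $2m$ (with one generator if
$m=1$) and $s_i=L-1$. For (\ref{b2}), take $\Gamma$ dihedral of order $4k+4$.
Its two generators are not conjugate, so we may take $s_1=p-1$ and $s_2=q-1$.
There are $k$ angles by (\ref{halmos}).
\end{proof}

\begin{remark}\label{buildings}\rm
Equality also occurs for irreducible subfactors. Let $G$ be a finite group
with a $BN$-pair, with Weyl group $\Gamma$ and minimal parabolic subgroups
$G_i\supset B$. Let $G$ act outerly on a II$_1$ factor $R$, and take $M=R^B$,
$P_i=R^{G_i}$ and $N=R^G$. Then $1+s_i=[G_i:B]$ and
$[M:N]=[G:B]=\sum_\gamma s_\gamma$. The $U_i$ satisfy the Hecke relations by
Iwahori's theorem \cite[\S8.4]{GP}, so the proof above applies. The groups of
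types $A_1\times A_1$, $B_2$, $G_2$ and ${}^2F_4$ give infinite families
attaining (\ref{b2}) for $k=0,1,2,3$. Dihedral groups with $B=\{1\}$ attain it
for $p=q=2$ and every $k$. By the Feit--Higman theorem \cite{FH}, this
construction gives nothing for $k\ge4$ and $p,q>2$.
\end{remark}

The right side of (\ref{b2}) is at most $(pq)^{k+1}$. In spite of the
Feit--Higman restriction, this order of growth is reached by factors for every
$k$. The subfactors we use are locally trivial in the sense of \cite{J}.

\begin{theorem}\label{factors}
Let $k\ge0$ and let $p,q\ge(4k+4)^2$ be real numbers. There is a II$_1$ factor
$M$ with subfactors $P,Q$ of indices $p,q$ which have at most $k$ angles, such
that $N=P\cap Q$ is a factor and
\[
[M:N]\ge\left(\frac{pq}{(4k+4)^4}\right)^{k+1}.
\]
\end{theorem}

\begin{proof}
Put $m=2k+2$. Choose $s_1,s_2\ge1$ such that $m^2(1+s_i)(1+s_i^{-1})$ equals
$p$ for $i=1$ and $q$ for $i=2$. Then $s_1s_2\ge pq/(4k+4)^4$. Let $\Gamma$ be
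dihedral of order $2m$, and let $E_1,E_2$ be the expectations on $\C^\Gamma$
from Th.~\ref{optimal}. Let $c_1,\dots,c_k$ be the eigenvalues of $E_1E_2E_1$ in
$(0,1)$, and put $\chi(t)=t\prod_j(t-c_j)/(1-c_j)$. Then $\chi(E_1E_2E_1)$ is the
expectation of $\C^\Gamma$ onto $\C$.

We first replace $\C^\Gamma$ by a matrix algebra without creating new angles.
Let $A=B(\ell^2\Gamma)\otimes M_m(\C)$, with the state $\psi$ whose density
$\rho$ is proportional to $\diag(s_\gamma)\otimes1$. We regard $\C^\Gamma$ as the
diagonal of the first tensor factor. Put
$\Gamma_i=\{\gamma:\gamma r_i>\gamma\}$. The decomposition
$\Gamma=\Gamma_i\times\{1,r_i\}$ gives $\ell^2\Gamma=\ell^2\Gamma_i\otimes\C^2$,
and $\diag(s_\gamma)$ is a tensor product with second factor $\diag(1,s_i)$.
So there is a $\psi$-preserving expectation of $A$ onto
$A_i=B(\ell^2\Gamma_i)\otimes1\otimes1$, namely a slice map, and it restricts
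to $E_i$ on $\C^\Gamma$.

Let $z\in A_2$ be a diagonal unitary whose eigenvalues are the $m$ distinct
$m$-th roots of unity. The unitary $u=\sum_{l=1}^mz^l\otimes e_{ll}$ commutes with
$\rho$ and with $\C^\Gamma$. Put $X_1=A_1$ and $X_2=uA_2u^*$. The
$\psi$-preserving expectation $F_i$ onto $X_i$ still restricts to $E_i$ on
$\C^\Gamma$. Since $F_1$ factors through the partial trace over $M_m(\C)$,
\[
F_1(uyu^*)=F_1\Big(\frac1m\sum_{l=1}^mz^lyz^{-l}\Big),\qquad y\in A_2 ,
\]
and the average on the right is the diagonal part of $y$. Thus $S=F_1F_2F_1$
maps $A$ into $\C^\Gamma$, where it acts as $E_1E_2E_1$. It follows that
\begin{equation}\label{relation}
\chi(S)S=\psi(\,\cdot\,)1\quad\text{on }A .
\end{equation}

Next we pass to II$_1$ factors. Fix a type III$_1$ factor $\mathcal R$ with a
faithful normal state $\varphi$. For $X=\C,X_1,X_2,A$, let $\widetilde X$ be
the crossed product of $X\otimes\mathcal R$ by the modular group of
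$\psi\otimes\varphi$. These are II$_\infty$ factors. The $\psi$-preserving
expectations extend to trace preserving expectations on $\widetilde A$, which
fix $\mathcal R$ and the implementing unitaries (see \cite[Ch.~XII]{T}). Cut
down by a nonzero finite projection $e\in\widetilde\C$, and call the four
resulting II$_1$ factors $N,P,Q,M$. Relation (\ref{relation}) persists, so
$\chi(S)S=E_N$ for $S=E_PE_QE_P$. Hence $P\cap Q=N$, and there are at most $k$
angles.

For each of the subalgebras $X$ we have $A=X\otimes(X'\cap A)$, and $\rho$ is a
tensor product. Let $\{c\}$ be a partition of unity by minimal projections of
$X'\cap A$ which commute with $\rho$. Each $c$ commutes with $\widetilde X$ and
satisfies $c\widetilde Ac=\widetilde Xc$, and $ce$ has normalized trace $\psi(c)$
in $M$. The local index formula \cite[Lemma 2.2.2]{J} gives
$[M:e\widetilde Xe]=\sum_c\psi(c)^{-1}$. For $X=X_i$ this is
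$m^2(1+s_i)(1+s_i^{-1})$, so the indices are $p$ and $q$. For $X=\C$ the largest
term is $m\sum_\gamma s_\gamma\ge(s_1s_2)^{k+1}$.
\end{proof}

\section{General C$^*$-algebra case}

\subsection{Preliminaries on the bidual}

A bounded map on $M$ and its normal extension to $M^{**}$ will be denoted by the
same letter. Inequalities between maps pass to the extensions. In particular an
expectation of finite index onto $P$ extends to one of the same index onto
$P^{**}$, and (\ref{support}) applies to it.

The {\it rank} of a projection $g\in M^{**}$ is the largest number of mutually
orthogonal nonzero projections under $g$. If the rank $r$ is finite, then $g$ is
a sum of $r$ minimal projections and $\dim gM^{**}g\le r^2$. The rank of a
supremum is at most the sum of the ranks. The next two lemmas are variants of
arguments in \cite[\S1]{FK} and \cite[1.1.2]{P}.

\begin{lemma}\label{rank}
Let $E:M\to P$ be a conditional expectation with $\Ind E\le C$, and let $f$ be a
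minimal projection of $M^{**}$. Then $\supp E(f)$ has rank at most $C^2$.
\end{lemma}

\begin{proof}
Let $g$ be the spectral projection of $E(f)$ for $(\e,\infty)$, and put
$a=gE(f)^{-1/2}\in P^{**}$. Define a positive functional $\omega$ by
$faxaf=\omega(x)f$. Since $E(afa)=g$, we have $\omega(1)=\|afa\|\le C$. For
positive $x\in gP^{**}g$,
\[
\|x\|=\|E(x^{1/2}afax^{1/2})\|\le\|x^{1/2}afax^{1/2}\|=\omega(x).
\]
Let $g_1,\dots,g_r\le g$ be orthogonal nonzero projections in $M^{**}$. Each
$E(g_j)$ lies in $gP^{**}g$ and has norm at least $1/C$. Therefore
$r/C\le\sum_j\omega(E(g_j))\le C$. So $g$ has rank at most $C^2$ for every
$\e>0$. These projections must then be constant for small $\e$, and equal to
$\supp E(f)$.
\end{proof}

\begin{lemma}\label{transfer}
Let $S$ lie in the norm closed unital algebra generated by all conditional
expectations of finite index on $M$. If $S(f)\ge0$ for every minimal projection
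$f\in M^{**}$, then $S$ is positive on $M$.
\end{lemma}

\begin{proof}
Let $z$ be the supremum of the minimal projections of $M^{**}$. It is central,
and $x\mapsto xz$ is faithful on $M$ because pure states separate points. If
$E:M\to P$ has finite index, Lemma \ref{rank} gives $[z]_{P^{**}}\le z$. So
$z\in P^{**}$ and $E(xz)=E(x)z$. Consequently $S(xz)=S(x)z$.

Write $z$ as a sum of minimal projections $f_\beta$. For $x\in M_+$ we have
$xz=\sum_\beta x^{1/2}f_\beta x^{1/2}$, and each term is a nonnegative multiple of
a minimal projection. By normality $S(x)z=S(xz)\ge0$, and so $S(x)\ge0$.
\end{proof}

We will also use three standard facts about an expectation $F:M\to N$ of finite
index between von Neumann algebras (see \cite[\S3]{BDH} and \cite[\S\S1.1,
1.2]{P}). First, $F$ is normal. Second, $M$ is a self-dual Hilbert $N$-module
for the inner product $F(x^*y)$, and its algebra of bounded module maps is the
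basic construction $\langle M,e_N\rangle$. Third, if the centre of $M$ is finite
dimensional, then so is $N'\cap\langle M,e_N\rangle$.

\subsection{General C$^*$-algebra case}

\begin{theorem}\label{main}
Let $M$ be a unital C$^*$-algebra, let $E_i:M\to P_i$, $i=1,\dots,n$, be
conditional expectations of finite index, and let $N=\bigcap_iP_i$.\par
(1) Suppose that $T$ is annihilated by a nonzero polynomial, as happens when
$\dim\E<\infty$. Then some polynomial in $T$ is a conditional expectation $E_N$
of finite index onto $N$.\par
(2) Suppose in addition that the $E_i$ preserve a faithful state, or more
generally that there is a conditional expectation $F$ onto $N$ with $FE_i=F$ for
all $i$. Then $F=E_N$ and
\[
\Ind E_N\le\sum_{w\in\W}s_w .
\]
(3) Suppose that $M$ is a von Neumann algebra and the $P_i$ are von Neumann
subalgebras. Then $N\subset M$ has finite index if and only if $\W$ is finite.
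If the centre of $M$ is finite dimensional, this is also equivalent to
$\dim\E<\infty$.
\end{theorem}

As in Cor.~\ref{explicit}, part (2) implies (\ref{b1}) and (\ref{b2}) in the
generality stated in the introduction.

\begin{remark}\rm
The distinctions made in the theorem are necessary. In
$M=\ell^\infty(\mathbb N,M_2(\C))$, let $P_1$ be the diagonal and let $P_2$ be its
conjugate by the rotations through the angles $1/j$, $j\ge1$. Then $N$ is the
centre, which has finite index, but $\dim\E=\infty$. In
$M=C([-1,1],M_2(\C))$, let $P_1$ be the diagonal and conjugate it by the rotation
through $\max(t,0)$. Then $\W$ is finite, by the proof of (3) below applied to
the centre. But there is no conditional expectation onto $N$: the image of
$e_{11}$ would equal $e_{11}$ for $t<0$ and be scalar at $t=0$.
\end{remark}

We prove Theorem \ref{main} with the help of two lemmas. The first gives a
Pimsner--Popa inequality, uniform in $\theta$, for the unital completely
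positive maps
\[
S_\theta=(1-\theta)\sum_{j\ge0}\theta^jT^j,\qquad 0<\theta<1 .
\]

\begin{lemma}\label{resolvent}
If $\W$ is finite, there is a constant $C$ such that $\id\le CS_\theta$ for all
$\theta$.
\end{lemma}

\begin{proof}
Let $f\in M^{**}$ be a minimal projection. Put $g_w=\supp E_w(f)$ and
$h=\bigvee_wg_w$. As in Lemma \ref{hull}, $h$ lies in every $P_i^{**}$, and
$h=\bigvee_{w\in\W}g_w$. By Lemma \ref{rank}, the rank $r$ of $h$ is at most
$r_0=\sum_{w\in\W}K^{2|w|}$. The $E_i$ restrict to conditional expectations on
the finite dimensional algebra $D=hM^{**}h$. Let $\Tr$ be the trace on $D$ which
is $1$ on minimal projections.

The element $y=S_\theta(f)$ has support $h$, and it satisfies
\begin{equation}\label{reseq}
y=(1-\theta)f+\theta T(y).
\end{equation}
Write $y=\sum_{a=1}^ry_ae_a$, with $y_a>0$ and orthogonal minimal projections
$e_a$. The numbers $t_{ab}=\Tr(e_aT(e_b))$ form a stochastic matrix. We claim that
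\begin{equation}\label{almostsym}
t_{ab}\le Kr\,t_{ba}.
\end{equation}
Indeed, fix $i$ and put $v=E_i(e_a)$. Then $e_a\le Kv$, and so
\begin{align*}
\Tr(e_aE_i(e_b))&\le K\Tr(vE_i(e_b))=K\Tr\big(E_i(v^{1/2}e_bv^{1/2})\big)\\
&\le Kr\,\|v^{1/2}e_bv^{1/2}\|=Kr\Tr(e_bE_i(e_a)).
\end{align*}
Averaging over $i$ proves (\ref{almostsym}).

By (\ref{almostsym}), the Markov chain $(t_{ab})$ is a disjoint union of
irreducible chains. On each of them, the Markov chain tree theorem
\cite[Ch.~6, Lemma 3.1]{FW} gives an invariant measure. Its value at $a$ is the
sum, over all spanning trees directed towards $a$, of the product of the
transition probabilities along the edges. Changing the root of a tree reverses
at most $r-1$ edges. Using (\ref{almostsym}) and normalizing on each
irreducible chain, we obtain an invariant measure $\pi$ with
\[
1\le\pi_a\le(Kr)^{r-1},\qquad a=1,\dots,r.
\]
Invariance of $\pi$ implies that
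\[
\sum_{a,b}\pi_at_{ab}\frac{y_b}{y_a}
\ge\sum_{a,b}\pi_at_{ab}(1+\log y_b-\log y_a)=\sum_a\pi_a .
\]

From (\ref{reseq}) we have $y_a=(1-\theta)\Tr(e_af)+\theta\sum_bt_{ab}y_b$.
Multiply by $\pi_a/y_a$, sum over $a$, and use the last inequality. After
cancelling $1-\theta$ we find
\[
\Tr(y^{-1}f)\le\sum_a\pi_a\frac{\Tr(e_af)}{y_a}\le\sum_a\pi_a\le C,
\qquad C=r_0(Kr_0)^{r_0-1}.
\]
Hence $y^{-1/2}fy^{-1/2}\le Ch$, that is, $f\le CS_\theta(f)$. The constant $C$
depends on neither $f$ nor $\theta$, and Lemma \ref{transfer} completes the proof.
\end{proof}

The second lemma says that in finite dimensions the index can be detected inside
the centralizer of an invariant functional. Formulae for the index like the one
in its proof go back to \cite[\S6]{PP}; see also \cite{SB}.

\begin{lemma}\label{extremal}
Let $F$ be a faithful conditional expectation on a finite dimensional
C$^*$-algebra $D$. There are a faithful positive functional $\psi=\psi F$, and a
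minimal projection $f$ of $D$ lying in the centralizer of $\psi$, such that
\[
\Ind F\le\psi(\supp F(f))/\psi(f).
\]
\end{lemma}

\begin{proof}
Write $D=\bigoplus_\alpha B(H_\alpha)$ and $F(D)=\bigoplus_jB(U_j)$, with
$H_\alpha=\bigoplus_jU_j\otimes V_{\alpha j}$. There are positive invertible
operators $\rho_{\alpha j}$ on $V_{\alpha j}$ such that
\[
F(x)_j=\sum_\alpha(\id\otimes\Tr)\big((1\otimes\rho_{\alpha j})x_{\alpha j}\big),
\]
where $x_{\alpha j}$ is the compression of $x$ to $U_j\otimes V_{\alpha j}$. Let
$\lambda_{\alpha j1}\le\lambda_{\alpha j2}\le\cdots$ be the eigenvalues of
$\rho_{\alpha j}$, and put
\[
r_{\alpha j}=\min(\dim U_j,\dim V_{\alpha j}),\qquad
C_\alpha=\sum_j\sum_{l\le r_{\alpha j}}\lambda_{\alpha jl}^{-1}.
\]

We first check that $\Ind F\le\max_\alpha C_\alpha$. It suffices to test the
inequality on rank one operators $x=\xi\xi^*$ with $\xi\in H_\alpha$. We can write
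$\xi=\sum_j\sum_{l\le r_{\alpha j}}u_{jl}\otimes v_{jl}$, where for each $j$ the
vectors $\rho_{\alpha j}^{1/2}v_{jl}$ are orthonormal. Then
$F(x)_j=\sum_lu_{jl}u_{jl}^*$. For $\eta=\bigoplus_j\eta_j\in H_\alpha$,
\[
|\langle\xi,\eta\rangle|
\le\sum_{j,l}\|v_{jl}\|\,\langle(u_{jl}u_{jl}^*\otimes1)\eta_j,\eta_j\rangle^{1/2}
\le\Big(\sum_{j,l}\|v_{jl}\|^2\Big)^{1/2}\langle F(x)\eta,\eta\rangle^{1/2}.
\]
The sum $\sum_l\|v_{jl}\|^2$ is the trace of a compression of
$\rho_{\alpha j}^{-1}$ to a subspace of dimension $r_{\alpha j}$. So it is at most
the sum of the $r_{\alpha j}$ largest eigenvalues of $\rho_{\alpha j}^{-1}$. Thus
$x\le C_\alpha F(x)$.

Now fix $\alpha$ with $C_\alpha$ maximal. For $l\le r_{\alpha j}$, choose
orthonormal vectors $u_{jl}\in U_j$, and orthonormal eigenvectors $v_{jl}$ of
$\rho_{\alpha j}$ with eigenvalues $\lambda_{\alpha jl}$. Let $f$ be the projection
onto the line through $\xi=\sum_{j,l}u_{jl}\otimes v_{jl}$. Choose positive
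invertible $\omega_j\in B(U_j)$ with
$\omega_ju_{jl}=\lambda_{\alpha jl}^{-1}u_{jl}$, and put
$\psi(x)=\sum_j\Tr(\omega_jF(x)_j)$. The density of $\psi$ on $H_\alpha$ is
$\bigoplus_j\omega_j\otimes\rho_{\alpha j}$, which fixes $\xi$. So $f$ lies in the
centralizer and $\psi(f)=1$. The $j$-th component of $\supp F(f)$ is the
projection onto the span of the $u_{jl}$. Hence $\psi(\supp F(f))=C_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Construction of the expectation.} We prove (1) together with the sufficiency
of the finiteness of $\W$ in (3). In both cases $\W$ is finite, by Lemma
\ref{words}(4) or by assumption. Let $E$ be a cluster point of $S_\theta$ as
$\theta\to1$. In case (1) we take it in the finite dimensional algebra $\C[T]$,
and in case (3) in the topology of pointwise $\sigma$-weak convergence. Then $E$ is
a unital completely positive $N$-bimodule map. By Lemma \ref{resolvent} we have
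$\id\le CE$, so $E$ is faithful. The identity
\[
\theta(\id-T)S_\theta=\theta S_\theta(\id-T)=(1-\theta)(\id-S_\theta)
\]
gives $TE=ET=E$, where in case (3) we use the normality of $T$.

It remains to see that a self-adjoint $x$ with $T(x)=x$ lies in $N$. By operator
convexity of the square,
\[
0\le\frac1n\sum_iE_i\big((x-E_i(x))^2\big)
=T(x^2)-\frac1n\sum_iE_i(x)^2\le T(x^2)-x^2 .
\]
The right side is annihilated by $E$. Since $E$ and the $E_i$ are faithful,
$x=E_i(x)$ for every $i$. So $E$ is a conditional expectation of finite index onto
$N$. In case (1) we call it $E_N$. It equals $\chi(T)$ for a polynomial $\chi$, and
$\chi(1)=1$ because $E_N$ is unital.

\smallskip
{\it The bound.} Suppose that the $E_i$ preserve a faithful state $\varphi$. Then
$E_N$ preserves $\varphi$, and for $b\in N$ and $x\in M$,
\[
\varphi(bE_NE_i(x))=\varphi(bE_i(x))=\varphi(bx)=\varphi(bE_N(x)).
\]
So $E_NE_i=E_N$, and the second assumption of (2) holds with $F=E_N$. For any $F$
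as in (2) we have $E_N=FE_N=F\chi(T)=F$. Thus $E_NE_i=E_N$ in all cases.

Put $C=\sum_{w\in\W}s_w$. By Lemma \ref{transfer} it is enough to show that
$f_0\le CE_N(f_0)$ for each minimal projection $f_0\in M^{**}$. The projection
$g=\supp E_N(f_0)$ lies in $N^{**}$, majorizes $f_0$, and has finite rank by Lemma
\ref{rank}. So $E_N$ and the $E_i$ restrict to conditional expectations on the
finite dimensional algebra $D=gM^{**}g$. It suffices to prove that
$\Ind(E_N|_D)\le C$.

Take $\psi$ and $f$ from Lemma \ref{extremal}, applied to $E_N|_D$. Then
$\psi E_i=\psi$. The centralizer $D_\psi$ is invariant under each $E_i$, since for
$x\in D_\psi$ and $y\in D$,
\[
\psi(E_i(x)y)=\psi(xE_i(y))=\psi(E_i(y)x)=\psi(yE_i(x)).
\]
On $D_\psi$ the functional $\psi$ is a faithful trace, and the $E_i$ are trace
preserving expectations of index at most $1+s_i$. A word which is not essential for
$M$ is not essential for $D_\psi$. So Lemma \ref{hull} gives a projection $h\ge f$
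in $D_\psi$, fixed by every $E_i$, with $\psi(h)\le C\psi(f)$. Since
$E_N=\chi(T)$, we have $E_N(f)\le E_N(h)=h$. Therefore
\[
\Ind(E_N|_D)\le\psi(\supp E_N(f))/\psi(f)\le\psi(h)/\psi(f)\le C .
\]

\smallskip
{\it The converses in (3).} Let $F:M\to N$ be a conditional expectation of finite
index, and choose an integer $d$ with $d+1\ge(\Ind F)^4$. Let $f\in M^{**}$ be a
minimal projection and put $g=\supp F(f)$. The algebra $gM^{**}g$ contains $f$, is
invariant under $T$, and has dimension at most $d+1$ by Lemma \ref{rank}. The
eigenvalues of $T$ on it lie in the closed unit disc. By the Cayley--Hamilton
theorem, $T^{d+1}(f)=\sum_{j\le d}a_jT^j(f)$ with $|a_j|\le2^{d+1}$. Lemma
\ref{transfer} now gives
\[
T^{d+1}\le2^{d+1}\sum_{j\le d}T^j ,
\]
so no word of length $d+1$ is essential and $\W$ is finite.

Finally, the Hilbert module norm defined by $F$ is equivalent to the norm of $M$.
So each $E_i$ is a bounded right $N$-module map, and it commutes with the left
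action of $N$. Thus $\E\subset N'\cap\langle M,e_N\rangle$, which is finite
dimensional when the centre of $M$ is. Conversely, $\dim\E<\infty$ implies finite
index by (1).
\end{proof}

\subsection{Applications}

For factors, the bound needs no invariant state either. We write $[M:N]_0$ for the
minimal index.

\begin{corollary}
Let $M$ be a factor of type II or III, and suppose that the $P_i$ and $N$ are
subfactors. If $\W$ is finite, then $[M:N]_0\le\sum_{w\in\W}s_w$, where we may take
$s_i=[M:P_i]_0-1$. In particular (\ref{b1}) holds for minimal indices whenever some
choice of finite index expectations has $\dim\E\le2m$.
\end{corollary}

\begin{proof}
By Th.~\ref{main}(3), $N\subset M$ has finite index. Let $F$ and $F_i$ be the
minimal expectations onto $N$ and $P_i$. A composition of minimal expectations is
minimal \cite{L1}, so $FF_i=F$. The $F_i$ generate a finite dimensional algebra by
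Th.~\ref{main}(3), and their essential words are $\W$ by Lemma \ref{words}(1). Apply
Th.~\ref{main}(2) to the $F_i$, and then Lemma \ref{count}.
\end{proof}

The construction in Th.~3.3 of \cite{JX}, stated there for finite factors, now
applies to any C$^*$-algebra.

\begin{corollary}
Let $\alpha_1=\id,\alpha_2,\dots,\alpha_m$ be automorphisms of a unital
C$^*$-algebra $A$. If $\sum_{j,l}\alpha_j\alpha_l^{-1}$ is annihilated by a nonzero
polynomial, then the algebra of common fixed points has finite index in $A$.
\end{corollary}

\begin{proof}
In $M=A^m$, let $P_1=\{(x,\dots,x)\}$ and
$P_2=\{(\alpha_1(x),\dots,\alpha_m(x))\}$. The averaging expectations $E_1,E_2$ have
index $m$. On $P_1\cong A$, the map $E_1E_2E_1$ acts as
$m^{-2}\sum_{j,l}\alpha_j\alpha_l^{-1}$. So it satisfies a polynomial, and every
sufficiently long alternating word is a combination of shorter ones. Thus
$\dim\E<\infty$. Restrict the expectation of Th.~\ref{main}(1) to $P_1$.
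\end{proof}

For conformal nets we use the terminology of \cite[\S4.3]{JX}. Complete rationality
in the next statement follows already from \cite{JX} and \cite{Ca}. What we add is
the estimate of the $\mu$-index.

\begin{corollary}
Let $\mathcal A$ be a completely rational net, and let $\mathcal B_1,\mathcal B_2$
be conformal subnets of finite indices $p,q$ whose Jones projections have at most
$k$ angles. Then $\mathcal B=\mathcal B_1\cap\mathcal B_2$ is completely rational,
and
\[
\mu_{\mathcal B}\le\mu_{\mathcal A}\,
\Big(pq\sum_{j=0}^k\big((p-1)(q-1)\big)^j\Big)^2 .
\]
\end{corollary}

\begin{proof}
The expectations of $\mathcal A(I)$ onto $\mathcal B_1(I)$ and $\mathcal B_2(I)$
preserve the vacuum state, so (\ref{b2}) bounds $[\mathcal A:\mathcal B]$. A subnet
of finite index in a completely rational net is completely rational
\cite[Th.~24]{L2}, and $\mu_{\mathcal B}=[\mathcal A:\mathcal B]^2\mu_{\mathcal A}$
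by \cite[Prop.~24]{KLM}.
\end{proof}

The factors in Th.~\ref{factors} have nontrivial relative commutants. It would be
interesting to know whether irreducible inclusions, such as those coming from
conformal nets, obey a smaller bound than (\ref{b2}) when $k\ge4$.

\end{document}
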